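# A SHORT PROOF OF THE BREAKDOWN THEOREM FOR THE TRIMMED DETERMINANT CRITERION

Claude

*Autonomous unpublished manuscript*

Suppose that $r$ out of $n$ points in $\mathbb R^d$ are selected and divided into $g$ clusters so as to minimize the determinant of the pooled SSP matrix. Gallegos and Ritter determined how many points of a well-separated data set may be replaced before a cluster mean breaks down. We prove their theorem from a single eigenvalue inequality, which bounds the diameters of all clusters, and the pigeon hole principle. The proof also works under a weaker separation condition. We add a short derivation of their universal breakdown value for the means.

**1. Introduction.** The *trimmed determinant criterion* (TDC) of Gallegos and Ritter (2005), henceforth GR, combines the determinant criterion of Friedman and Rubin (1967) with the minimum covariance determinant method of Rousseeuw (1985). It is an affine equivariant relative of the trimmed $k$-means of Cuesta-Albertos, Gordaliza and Matrán (1997).

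Trimming alone does not protect cluster means, since it may be cheaper to merge two genuine groups and spend the spare cluster on outliers. Robustness therefore depends on the data; see García-Escudero and Gordaliza (1999) and Hennig (2004). The main result of GR, their Theorem 4.2, says that a *separation property* of the data prevents this kind of breakdown, and it computes the resulting *restricted breakdown value*.

Breakdown results for other criteria were later obtained by Gallegos and Ritter (2009a, b), Ruwet, García-Escudero, Gordaliza and Mayo-Iscar (2013) and Coretto and Hennig (2017); see also Ritter (2014). We have not examined these later proofs in detail. The only proof of GR's theorem known to us is the original one, and we compare with it.

That proof bounds the pooled SSP matrix from below by a *sum* of a positive definite matrix and rank-one matrices. It needs a between-groups decomposition, a determinant inequality and a quadratic minimization solved by induction (GR, Lemmas A.3, A.1 and A.4). These are combined in the two cases of GR's Lemma 4.3. Two further estimates then bound the means of clusters with many and with few original points.

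We use two *separate* lower bounds instead. One comes from a set of more than $d$ points in a cluster and controls all eigenvalues. The other comes from a pair of points in a cluster and controls the largest eigenvalue. The bounds are never added, so it does not matter whether the set and the pair overlap or lie in the same cluster. The resulting Lemma 2.1 replaces all the lemmas and estimates just listed.

The comparison with an uncontaminated configuration and the counting arguments below are those of GR. The ingredients of Lemma 2.1 are standard, and both appear in Euclidean form in GR's proof of their Theorem 4.3 on the SSP matrix. Our contribution is to see that, after a change of coordinates, they settle the theorem on the means.

Section 2.1 contains the lemma and Section 2.2 the main theorem. Section 2.3, which is not needed for the main theorem, treats the universal breakdown value.

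1.1. *General notation and preliminaries.* Throughout, $n\ge r\ge gd+1$. A *data set* is a set of $n$ points of $\mathbb R^d$ in general position, that is, any $d+1$ or fewer of them are affinely independent. General position is preserved when we add a point that avoids finitely many hyperplanes. For symmetric matrices, $A\le B$ means that $B-A$ is positive semi-definite.

A finite set $E\subseteq\mathbb R^d$ with mean $m_E$ has the *sum of squares and products* (SSP) *matrix*
$$W_E=\sum_{x\in E}(x-m_E)(x-m_E)^T,\qquad W_\varnothing=0 .$$
A *configuration* $\mathcal R=(R_1,\dots,R_g)$ in a data set consists of $g$ disjoint subsets, the *clusters*, with $r$ points in total. These points are *retained*. A cluster may be empty, in which case its mean is a vector fixed in advance. The *pooled* SSP matrix is $W_{\mathcal R}=\sum_l W_{R_l}$, and the *cost* of $\mathcal R$ is $\det W_{\mathcal R}$. The TDC chooses an *optimal* configuration, that is, one of least cost.

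The identity $a^TW_Ea=\min_{t\in\mathbb R}\sum_{x\in E}(a^Tx-t)^2$ shows that $W_E$ increases with $E$. Hence
$$W_E\le W_{\mathcal R}\quad\text{whenever $E$ lies in one cluster of $\mathcal R$.}\tag{1}$$
It also shows that $W_C$ is positive definite if $C$ consists of more than $d$ points of a data set. For such $C$ we define the positive definite quadratic form
$$q_C(v)=\det W_C\cdot v^TW_C^{-1}v,\qquad v\in\mathbb R^d .$$

**2. The breakdown values.**

2.1. *Preliminaries.* We use replacement breakdown in the sense of Donoho and Huber (1983). A data set $M$ is an *$m$-modification* of a data set $S$ if $\#(M\setminus S)\le m$. The points of $M\cap S$ are called *original*. The means *break down* at $S$ under $m$ replacements if the cluster means of the optimal configurations of all $m$-modifications of $S$ form an unbounded set.

For a class $\mathcal K$ of data sets, the *restricted breakdown value* $\beta_{\rm mean}(n,r,g,\mathcal K)$ is the least fraction $m/n$ for which this happens at some $S\in\mathcal K$. The class of all data sets gives the *universal breakdown value* $\beta_{\rm mean}(n,r,g)$.

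To cause breakdown, it suffices to force a remote point to be retained. Indeed, let $b=\max_{x\in S}\|x\|$ and let all replacements have first coordinate at least $t>0$. A cluster has at most $r$ points, so
$$\text{the mean of a cluster containing a replacement has first coordinate}\ \ge t/r-b.\tag{2}$$

LEMMA 2.1 (Cost bounds diameter). *Let $\mathcal R$ be a configuration, let $C$ be a set of more than $d$ points in one of its clusters, and let $x,y$ lie in a common cluster, which may or may not be that of $C$. Then*
$$q_C(x-y)\le 2\det W_{\mathcal R}.$$

PROOF. Put $B=W_C^{-1/2}W_{\mathcal R}W_C^{-1/2}$ and $v=W_C^{-1/2}(x-y)$. Since $W_{\{x,y\}}=\frac12(x-y)(x-y)^T$, applying (1) to $C$ and to $\{x,y\}$ gives
$$B\ge I_d\qquad\text{and}\qquad B\ge\tfrac12vv^T .$$
Thus all eigenvalues of $B$ are at least $1$, and the largest is at least $\frac12\|v\|^2$. Therefore $\det W_{\mathcal R}/\det W_C=\det B\ge\frac12\|v\|^2$, which is the claim. □

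2.2. *The restricted breakdown value.* Let $g\ge2$, let $r>(g-1)gd$, and let $u$ be an integer with $n-r<u\le n/g$. Put
$$N=\max\{2r-n,\ (g-1)gd+1,\ n-u+1\},\qquad k=\Big\lceil\frac{N}{(g-1)g}\Big\rceil .$$
Then $d<k\le N\le r$.

Let $\mathcal P=(P_1,\dots,P_g)$ be a partition of a data set $S$. We need the following notation.

- $\mathcal W$ is the set of matrices $\sum_jW_{Q_j}$, where the sets $Q_j\subseteq P_j$ may be empty, have at most $r$ points in total, and include one of size greater than $d$.
- $\Delta=\max_{W\in\mathcal W}\det W$.
- $\mathcal E_j$ is the set of means of the nonempty subsets of $P_j$.
- $\mathcal C$ is the system of all $k$-element sets contained in a single part $P_j$. It is nonempty since $k\le\lceil n/g\rceil$.

The data set $S$ has the *separation property* of GR, and we write $S\in\mathcal K_{g,u}$, if it has a partition $\mathcal P$ with all $\#P_j\ge u$ such that
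$$\min_{\substack{W\in\mathcal W,\ i\ne j\\ m_i\in\mathcal E_i,\ m_j\in\mathcal E_j}}(m_i-m_j)^TW^{-1}(m_i-m_j)>\frac{2\Delta}{\min_{C\in\mathcal C}\det W_C}.\tag{3}$$
As GR observe, such data sets are obtained by moving the parts of any partition with all $\#P_j\ge u$ far apart. This leaves $\mathcal W$ and the right-hand side of (3) unchanged.

We have $P_j\subseteq\mathcal E_j$, and $W_C\in\mathcal W$ for all $C\in\mathcal C$. So (3) implies
$$q_C(x-y)>2\Delta\quad\text{for all $C\in\mathcal C$ and all $x,y$ in different parts of $\mathcal P$.}\tag{4}$$
This is all that we use of (3).

THEOREM 2.1 (GR, Theorem 4.2). *Let $g,r,u$ be as above.*

(a) *We have*
$$\beta_{\rm mean}(n,r,g,\mathcal K_{g,u})\ge\frac1n\min\{n-r+1,\ r-(g-1)gd,\ r+u-n\}.$$

(b) *If $2r-n>(g-1)gd$ and $u>2(n-r)$, then*
$$\beta_{\rm mean}(n,r,g,\mathcal K_{g,u})=\frac{n-r+1}{n}.$$

PROOF. (a) The minimum equals $r-N+1$. So let $M$ be an $(r-N)$-modification of $S\in\mathcal K_{g,u}$ and let $\mathcal R$ be optimal in $M$. The set $T$ of retained original points has at least $N$ elements.

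Since $r-N\le n-r$, the set $M$ contains $r$ original points. Grouped according to $\mathcal P$, they form a configuration whose pooled SSP matrix lies in $\mathcal W$, because $r>gd$. Hence $\det W_{\mathcal R}\le\Delta$, and Lemma 2.1 gives
$$q_C(x-y)\le2\Delta\quad\text{if $C$ lies in a cluster, $\#C>d$, and $x,y$ share a cluster.}\tag{5}$$

($\alpha$) *Every cluster meets $T$.* Otherwise, $g-1$ clusters cover $T$. As $\#T>n-u$, the set $T$ meets all $g$ parts of $\mathcal P$, so two points $x,y$ from different parts share a cluster. Moreover, $T$ is covered by $(g-1)g$ sets of the form $R_l\cap P_j$, so one of them contains a $k$-element set $C$. Now (5) contradicts (4).

($\beta$) *The means are bounded.* As $\#T>gd$, some cluster contains a set $C$ of $d+1$ original points. By ($\alpha$) and (5), every retained point lies in one of the ellipsoids
$$\{y\in\mathbb R^d\mid q_C(x-y)\le2\Delta\},\qquad x\in S,\quad C\subseteq S,\quad \#C=d+1 .$$
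There are finitely many of them and they do not depend on $M$. This bounds the retained points, and hence the means.

(b) Under the two hypotheses, the minimum in (a) is $n-r+1$. Conversely, replace $n-r+1$ points of $S$ by points with first coordinate at least $t$, keeping general position. Every configuration retains a replacement, and (2) shows breakdown as $t\to\infty$. □

REMARKS. (a) *A weaker separation property.* The proof establishes Theorem 2.1 for the larger class of data sets defined by (4) in place of (3).

(b) *Suboptimal configurations.* Optimality was used only to obtain $\det W_{\mathcal R}\le\Delta$. The bound in ($\beta$) therefore holds for every configuration in $M$ of cost at most $\Delta$.

EXAMPLE 2.1. In GR's Example 4.1, we have $d=1$, $g=2$, $r=8$, $u=5$ and
$$P_1=\{-2,-1,0,1,2\},\qquad P_2=\{a+2,\dots,a+6\}.$$
Here $k=3$, $\Delta=20$, $\min_{C\in\mathcal C}W_C=2$ and $q_C(v)=v^2$. Condition (3) guarantees that the means withstand two replacements when the gap satisfies $a>20$. Condition (4) guarantees this already for $a>\sqrt{40}\approx6.32$.

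2.3. *The universal breakdown value.* Without separation, two replacements may suffice. In this section we adopt GR's rule for ties: among the optimal configurations, the TDC chooses one that minimizes the between-groups trace $\sum_l\#R_l\,\|m_{R_l}-m_R\|^2$, where $R=\bigcup_lR_l$.

The example in part (b) below has the same shape as that of GR: a core, some isolated points and a remote pair of twins. We flatten the core, which makes their volume formula, combinatorial lemma and inductive construction unnecessary. Their additional hypothesis $r\ge g+2$ is not needed either.

THEOREM 2.2 (GR, Theorem 4.1).

(a) *If $n>r\ge gd+2$, then the means do not break down at any data set under one replacement.*

(b) *If $g\ge2$, then they break down at some data set when two particular points are replaced.*

(c) *If $g\ge2$ and $n>r\ge gd+2$, then $\beta_{\rm mean}(n,r,g)=2/n$.*

PROOF. (a) Let $y$ replace a point of $S$, and let $\mathcal R$ be the chosen configuration. At least $r$ original points remain, so the cost of $\mathcal R$ is at most the largest cost of a configuration in $S$. More than $gd$ original points are retained. As in ($\beta$), Lemma 2.1 therefore bounds every cluster that contains an original point.

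The only other possible nonempty cluster is $\{y\}$. If it occurs, then exchanging $y$ for a discarded original point gives a configuration in $S$ of the same cost. By the rule for ties, the between-groups trace of $\mathcal R$ is bounded in terms of $S$. This trace is at least $\frac12\|y-m_{R_l}\|^2$ for any other nonempty cluster $R_l$, so $y$ is bounded, too.

(b) Note that $r-g\ge d$. Take $n-2$ labeled points: a set $F$ of $r-g$ points with first coordinate $0$, and a set $Z$ of $n-r+g-2$ points with distinct nonzero first coordinates. Any $r$ of these points have more than $g$ different first coordinates.

Fix a configuration $\mathcal R$ of the labels, if there is one. Let $c_1,\dots,c_d\in\mathbb R^r$ be the vectors of first, ..., $d$th coordinates of the retained points. Let $\pi$ be the projection of $\mathbb R^r$ that subtracts the cluster means. Then $W_{\mathcal R}$ is the Gram matrix of $\pi c_1,\dots,\pi c_d$. Since $\pi c_1\neq0$ and $\operatorname{rank}\pi\ge r-g\ge d$, these vectors are linearly independent for suitable $c_2,\dots,c_d$.

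Thus each of the finitely many costs is a nonzero polynomial in the coordinates not yet fixed. Choose these coordinates so that no cost vanishes. As $\det W_F=0$, we obtain
$$\det W_F<\det W_{\mathcal R}\quad\text{for all configurations $\mathcal R$ in $F\cup Z$.}\tag{6}$$
A small perturbation puts $F\cup Z$ in general position and preserves (6). Add two points to obtain a data set $S$.

Now replace these two points by $y_1,y_2$ with first coordinates at least $t$, keeping general position. The configuration formed by $F$, $\{y_1,y_2\}$ and $g-2$ singletons from $Z$ has cost
$$\det\big(W_F+\tfrac12(y_1-y_2)(y_1-y_2)^T\big).$$
By (6), it is cheaper than every configuration in $F\cup Z$ if $y_2$ is close enough to $y_1$. Hence every optimal configuration retains a replacement, and (2) shows breakdown as $t\to\infty$.

Part (c) combines (a) and (b). □
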